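\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\Omega}
\newcommand{\ER}{\exists\R}
\newcommand{\rP}{\mathsf{P}}
\newcommand{\rZ}{\mathsf{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spectral sets are universal in a fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any system of integer polynomial equations in unknowns from $[0,1]$, we construct two finite unions of unit cubes in $\R^{46}$. The first tiles by translations and the second does not, and each of them has an orthonormal basis of exponentials exactly when the system is solvable. It follows that recognizing spectral sets is complete for the existential theory of the reals in a fixed dimension, even among tiles and even among non-tiles. It also follows that a spectral set can force any prescribed real algebraic number to occur in the field of each of its spectra.
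\end{abstract}

\maketitle

\section{Introduction}

Consider a measurable set $\W\subset\R^d$ with $0<|\W|<\infty$, and write $e(x)=e^{2\pi ix}$. We call $\W$ {\it spectral} if, for some $\Lambda\subset\R^d$, the functions $e(\langle x,\lambda\rangle)$, $\lambda\in\Lambda$, are an orthogonal basis of $L^2(\W)$. Such a $\Lambda$ is a {\it spectrum} of $\W$. We call $\W$ a {\it tile} if some of its translates partition $\R^d$ up to a null set.

The basic problem of the subject is to say which sets are spectral. The answer proposed by Fuglede was the following.

\begin{conjecture}\cite{fug}
The spectral sets in $\R^d$ are precisely the tiles.
\end{conjecture}

Tao \cite{tao} found a spectral non-tile in dimension 5. Matolcsi \cite{mat} found one in dimension 4, and Kolountzakis and Matolcsi \cite{hadamard} in dimension 3. Non-spectral tiles were constructed in dimension 5 in \cite{nspec} and in dimension 3 in \cite{fmm}. Recently Zhang \cite{zhang} disproved both implications in the plane. Each of these examples is a finite union of unit cubes, lifted from a finite Abelian group. They leave room for the hope that some other combinatorial condition, or some reduction to finite groups, describes the spectral unions of cubes. The difficulty of recognizing spectral sets algorithmically was pointed out in \cite{hadamard} and \cite{fmm}.

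Our aim is to determine how complicated the true answer is. We prove in Theorem \ref{main} that, for sets of the form
\begin{equation}\label{cubes}
\W_S=S+[0,1)^d,\qquad S\subset\Z^d\ \text{finite},
\end{equation}
in the fixed dimension $d=46$, spectrality can express the solvability of an arbitrary system of polynomial equations over $[0,1]$. This remains so if $\W_S$ is required to tile, and also if it is required not to tile. We deduce that spectrality of these sets is complete for the existential theory of the reals (Corollary \ref{cor1}). We also deduce that there are spectral sets none of whose spectra can be written down with roots of unity, or even with radicals (Corollary \ref{cor2}).

Several ingredients are borrowed. Statements of this kind go back to Mn\"ev's universality theorem for point configurations \cite{mnev}. Proposition \ref{extract} rests on standard arguments from \cite{nspec}. Placing several sets in parallel layers is a device of \cite{nspec} and \cite{fmm}, also used in \cite{zhang}; Proposition \ref{stack} is a version of it that controls irrational spectra too. The plan of expressing constraints by a system of sets, and then merging the system, follows the work of Greenfeld and Tao on tilings \cite{gt}. The matrix of Proposition \ref{eight} is a variant of Williamson's array \cite{will}, and we claim no novelty for it (see \cite{valt} for non-affine Hadamard families of order 8). The new arguments are in Propositions \ref{either}, \ref{network}, \ref{graph} and \ref{arith}.

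For comparison, Fuglede's conjecture is true for convex bodies in all dimensions \cite{lm}. In dimension 1, Fu and Song \cite{fs} showed that every spectrum of a finite set of integers is rational after a translation, so the phenomenon of Corollary \ref{cor2} does not occur there. We refer to \cite{survey} for a survey of the area.

We prove nothing about dimension 1, and we have not tried to minimize the number 46. What matters here is that the dimension does not depend on the equations.

\section{Common spectra of families of sets}

This section reduces our task to the construction of several sets having a spectrum in common.

Put $\To=\R/\Z$ and $[q]=\{0,\dots,q-1\}$. For $t\in\Z^d$ let $e_t(\lambda)=e(\langle t,\lambda\rangle)$, a function on $\To^d$. A set $L\subset\To^d$ is a {\it spectrum} of a finite set $T\subset\Z^d$ if $\#L=\#T$ and the functions $e_t$, $t\in T$, are orthogonal on $L$. The matrix $(e_t(\lambda))$ is square, so we may equally ask for the points of $L$ to give orthogonal characters on $T$. Translates of a spectrum are spectra.

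A {\it family} $\T$ is a finite non-empty list of subsets of $\Z^d$, all of the same finite non-zero size. A {\it common spectrum} of $\T$ is a spectrum of all its members. A {\it common complement} is a set $\Sigma$ with $T\oplus\Sigma=\Z^d$ for all $T\in\T$. In statements on running time, sets are given as lists of points with coordinates in binary.

For $L$ in $\To^d$ or $\R^d$, the {\it field} $K(L)$ is generated over $\Q$ by the numbers $e(x)$, where $x$ is a coordinate of an element of $L-L$. We say that $L'$ is {\it extracted} from $L$ if it is obtained by passing to a subset, deleting some coordinates and reducing mod 1. In that case $K(L')\subset K(L)$.

\begin{proposition}\label{extract}
{\rm (a)} If $S$ has a spectrum, then $\W_S$ is spectral. From any spectrum of $\W_S$ one can extract a spectrum of $S$.

{\rm (b)} If $\T$ has a common spectrum, so does $\{T\times[q]:T\in\T\}$. From any common spectrum of the latter family one can extract one of $\T$.
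\end{proposition}

\begin{proof}
(a) If $L$ is a spectrum of $S$, then $L+\Z^d$ is a spectrum of $\W_S$; see \cite[Section 2]{mat}. Conversely, a spectrum $\Lambda$ of $\W_S$ has density $\#S$ by \cite{landau}. The Fourier transform of the unit cube has no zero in $(-1,1)^d$. Hence the points of $\Lambda$ in any half-open unit cube give orthogonal characters on $S$. There are at most $\#S$ such points, and by density some cube contains exactly $\#S$.

(b) In one direction take $L\times(\frac1q\Z/\Z)$. In the other, let $n=\#T$. Among the $nq$ points of the given spectrum, some $n$ have their last coordinates in one half-open arc of length $1/q$. The sum $\sum_{j\in[q]}e(j\phi)$ has no zero with $|\phi|<1/q$. So, after the last coordinate is deleted, these points give orthogonal characters on every $T\in\T$.
\end{proof}

Next we merge a family into a single set, at the cost of one dimension.

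\begin{proposition}\label{stack}
From a family $\T$ in $\Z^d$ one can construct, in polynomial time, a finite set $S\subset\Z^{d+1}$ with these properties.
\begin{enumerate}
\item[(a)] If $\T$ has a common spectrum, then $S$ has a spectrum. From any spectrum of $S$ one can extract a common spectrum of $\T$.
\item[(b)] If $\T$ has a common complement, then $\W_S$ is a tile.
\item[(c)] If $\W_S$ is a tile, then so is $\W_T$ for every $T\in\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be the size of the members of $\T$. A {\it colour} is a triple $(T,t,j)$ with $t\in T\in\T$ and $0\le j\le n$. Let $R$ be the number of colours, and $N=16R^3$.

We need a colouring $c$ of $[N]$ such that, for all colours $a,b$ and all $0<|y|\le N/2$, some $x$ has $c(x+y)=a$ and $c(x)=b$. It is enough to treat $y>0$. For each such $y$, choose $N/4$ disjoint pairs $\{x,x+y\}$ in $[N]$. In a uniformly random colouring, the expected number of triples $(a,b,y)$ realized by none of the chosen pairs is at most
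$$R^2\frac N2(1-R^{-2})^{N/4}\le 8R^5e^{-4R}<1.$$
So $c$ exists. The conditional expectations of this number are explicit sums of products, so $c$ can be found in polynomial time by fixing its values one at a time.

If $c(x)=(T,t,j)$, define the $x$th layer to be
$$\big((T\setminus\{t\})\times\{x\}\big)\cup\{(t,x+jN)\}.$$
Let $S$ be the union of the $N$ layers; it has $nN$ points. We claim that for $t,t'\in T\in\T$ and $0\le y\le nN$,
\begin{equation}\label{diff}
(t-t',y)\in S-S\qquad\text{if } t\ne t' \text{ or } N\nmid y.
\end{equation}
Write $y=jN+y'$ with $0\le j\le n$ and $|y'|\le N/2$. If $y'\ne0$, take $x$ with $c(x+y')=(T,t,j)$ and $c(x)=(T,t',0)$. If $y'=0$ and $t\ne t'$, take both points from one layer of colour $(T,t,j)$. This proves \eqref{diff}.

Modulo $N$ in the last coordinate, the $x$th layer is $T\times\{x\}$. So a common spectrum $L$ gives the spectrum $L\times(\frac1N\Z/\Z)$ of $S$. A common complement $\Sigma$ gives the complement $\Sigma\times N\Z$, which proves (b).

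Now let $L$ be any spectrum of $S$, and put $L_\phi=\{\theta:(\theta,\phi)\in L\}$. For distinct $t,t'\in T\in\T$, orthogonality and \eqref{diff} give
$$\sum_\phi e(y\phi)\sum_{\theta\in L_\phi}e_{t-t'}(\theta)=0\qquad(0\le y<nN).$$
At most $nN$ values of $\phi$ occur, so by Vandermonde's determinant every inner sum is zero. Thus the functions $e_t$, $t\in T$, are orthogonal on each non-empty $L_\phi$, and $\#L_\phi\ge n$. By \eqref{diff} with $t=t'$, the functions $e(y\phi)$, $y\in[N]$, are orthogonal on $L$, so at least $N$ values of $\phi$ occur. Since $\#L=nN$, each non-empty $L_\phi$ has exactly $n$ points and is a common spectrum. This proves (a).

Finally, suppose that $\W_S$ tiles with translation set $\Sigma$, and fix $T\in\T$. No difference of distinct points of $\Sigma$ lies in $(S-S)+(-1,1)^{d+1}$. By \eqref{diff}, this set contains $((T-T)+(-1,1)^d)\times(-N,N)$. Hence the points of $\Sigma$ in a half-open horizontal slab of height $N$ project injectively to a packing set for $\W_T$. As $M\to\infty$, the cube $[0,MN)^{d+1}$ contains $(1+o(1))(MN)^{d+1}/(nN)$ points of $\Sigma$. One of its $M$ slabs therefore contains at least $(1+o(1))(MN)^d/n$ of them. So $\W_T$ packs large cubes leaving a proportion $o(1)$ uncovered. By averaging, for every $r$ some packing leaves measure less than $1/r$ of $[-r,r]^d$ uncovered. A subsequence of these packings converges to a tiling.
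\end{proof}

The tiling behaviour of a family can be prescribed without affecting the existence of a common spectrum. We use two known examples. By \cite{fmm} there is a finite set $B\subset\Z^3$ that tiles $\Z^3$ and has no spectrum. By \cite[Theorem 3.1]{mat} and its proof, there is a finite set $A\subset\Z^4$ that has a spectrum although $\W_A$ is not a tile.

\begin{proposition}\label{either}
From a family $\T$ in $\Z^d$ one can construct, in polynomial time, families $\T_1,\T_2$ in $\Z^{d+5}$ with these properties.
\begin{enumerate}
\item[(a)] If $\T$ has a common spectrum, so do $\T_1$ and $\T_2$. From any common spectrum of $\T_1$ or of $\T_2$ one can extract one of $\T$.
\item[(b)] $\T_1$ has a common complement.
\item[(c)] $\T_2$ has a member $T$ for which $\W_T$ is not a tile.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be the size of the members of $\T$, let $q=\#B$, and put $B'=B\times[n]$. This set tiles $\Z^4$, and it has no spectrum by Proposition \ref{extract}(b). List its points as $b_1,\dots,b_{nq}$. For each $T\in\T$ list the points of $T'=T\times[q]$ as $t_1,\dots,t_{nq}$. Let $\T_1$ consist of the sets
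$$\{(t_j,b_{\rho(j)}):1\le j\le nq\},$$
where $T\in\T$ and $\rho$ is the identity or a transposition. If $B'\oplus\Sigma=\Z^4$, then $\Z^{d+1}\times\Sigma$ is a common complement. If $L$ is a common spectrum of the sets $T'$, then $L\times\{0\}$ is one of $\T_1$.

Conversely, let $L$ be a common spectrum of $\T_1$, and fix $T$. For the difference $(\theta,\theta')$ of two distinct points of $L$, put $u_j=e_{t_j}(\theta)$ and $v_j=e_{b_j}(\theta')$. Then $\sum_ju_jv_{\rho(j)}=0$ for all our $\rho$. Subtracting two of these equations gives
$$(u_j-u_k)(v_j-v_k)=0\qquad\text{for all }j,k.$$
If any two elements of a set are related by one of two equivalence relations, then one of these relations has a single class. Applied to the indices, this shows that $u$ or $v$ is constant. The conditions ``$u$ is constant'' and ``$v$ is constant'' define equivalence relations on $L$. Hence one of them holds for all pairs from $L$.

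In the first case $\sum v_j=0$ for all pairs of distinct points, so $L$ projects to a spectrum of $B'$, which is impossible. Therefore $\sum u_j=0$ for all such pairs, and $L$ projects to a spectrum of $T'$. The projection does not depend on $T$, so Proposition \ref{extract}(b) completes the argument for $\T_1$.

Now put $r=\#A$. Let $\T_2$ consist of the sets $T\times A\times\{0\}$ and $T\times\{0\}\times[r]$ in $\Z^d\times\Z^4\times\Z$, for $T\in\T$. If $\{\mu_j:j\in[r]\}$ is a spectrum of $A$ and $L$ is a common spectrum of $\T$, then $L\times\{(\mu_j,j/r):j\in[r]\}$ is one of $\T_2$. The converse follows from Proposition \ref{extract}(b), applied to the sets of the second kind. A tiling by $\W_T\times\W_A\times[0,1)$ would induce a tiling by $\W_A$ on almost every parallel section. This proves (c).
\end{proof}

\section{Encoding polynomial equations}

All the non-linear constraints will come from one family of complex Hadamard matrices of order 8.

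For $y=(y_1,y_2,y_3)\in\Z_2^3$ put $y_4=y_1+y_2+y_3$ mod 2. We regard each $y_p$ as $0$ or $1$, and write $\chi_p=(-1)^{y_p}$, so that $\chi_1\chi_2\chi_3\chi_4=1$. Let $E$ be the group of the eight sign vectors $\eps\in\{\pm1\}^4$ with $\eps_1\eps_2\eps_3\eps_4=1$. Define a homomorphism $\eps\mapsto\psi_\eps$ by
$$\begin{array}{c|cccc}
\pm\eps&({+}{+}{+}{+})&({+}{+}{-}{-})&({+}{-}{+}{-})&({+}{-}{-}{+})\\ \hline
\psi_\eps&1&\chi_1\chi_3&\chi_2\chi_3&\chi_1\chi_2
\end{array}$$

\begin{proposition}\label{eight}
For real $A_1,\dots,A_4$, the eight functions
$$F_\eps(y)=\psi_\eps(y)\exp\Big(i\sum_{p=1}^4\eps_pA_py_p\Big),\qquad\eps\in E,$$
are orthogonal on $\Z_2^3$ if and only if
\begin{equation}\label{key}
\prod_{p=1}^4\cos A_p+\prod_{p=1}^4\sin A_p=0.
\end{equation}
\end{proposition}

\begin{proof}
Since $y_p=(1-\chi_p)/2$, the product $F_\eps\overline{F_{\eps'}}$ is a non-zero constant times
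$$\psi_{\eps\eps'}\prod_{p:\,\eps_p\ne\eps'_p}(\cos A_p-i\eps_p\chi_p\sin A_p).$$
If $\eps$ and $\eps'$ differ in exactly two places $p,q$, the table shows that $\psi_{\eps\eps'}$ is none of $1,\chi_p,\chi_q,\chi_p\chi_q$. So the mean is zero. If $\eps'=-\eps$, only the empty and the full product of the $\chi_p$ contribute, and the mean is the left side of \eqref{key}.
\end{proof}

We now describe what a family in $\Z^{40}$ can express. An {\it angle} is an element of $\R/\pi\Z$. For three angles we consider the two relations
\begin{align*}
\rP(f_1,f_2,f_3):&\quad\sin f_1\sin f_2\sin f_3=\cos f_1\cos f_2\cos f_3,\\
\rZ(f_1,f_2,f_3):&\quad\sin f_1\sin f_2\sin f_3=0.
\end{align*}
Both are well defined mod $\pi$. The first is a homogeneous form of $\prod\tan f_p=1$. The second says that at least one of the three angles is zero.

Take eleven angle variables $\xi_1,\dots,\xi_{11}$, which we also call
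$$x_1,x_2,x_3,\quad a_1,a_2,a_3,\quad w_1,w_2,w_3,\quad z,\quad b.$$
Put $\xi_0=\pi/4$. A {\it form} is an expression $\sum_{i=0}^{11}c_i\xi_i$ with integer coefficients. A {\it rule} is a relation $\rP$ or $\rZ$ among three forms.

A {\it network} consists of a finite set of {\it sites}, three involutions $\sigma_1,\sigma_2,\sigma_3$ of this set without fixed points, and values of the eleven variables at each site $v$, such that for $s=1,2,3$
\begin{equation}\label{link}
x_s(\sigma_sv)=x_s(v),\qquad a_s(\sigma_sv)=a_s(v),\qquad b(\sigma_sv)=-b(v).
\end{equation}
It {\it obeys} a rule if the rule holds at every site.

\begin{proposition}\label{network}
Given a list of rules and an even number $m\ge2$, one can construct a family $\T$ of $8m$-point subsets of $\Z^{40}$, in time polynomial in $m$ and the length of the input, with these properties.
\begin{enumerate}
\item[(a)] Every common spectrum $L$ of $\T$ yields a network with $m$ sites that obeys the rules, and in which every $\tan\xi_i(v)$ lies in $K(L)\cup\{\infty\}$.
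\item[(b)] If some network with $m$ sites obeys the rules and has $b=\pm\pi/4$ at each site, then $\T$ has a common spectrum.
\end{enumerate}
\end{proposition}

\begin{proof}
Name the standard basis vectors of $\Z^{40}$ as
$$u^p_i\quad(1\le p\le3,\ 0\le i\le11),\qquad g,\qquad h_1,h_2,h_3.$$
Call the corresponding coordinates on $\To^{40}$ respectively $\theta^p_i$, $\gamma$ and $\phi_1,\phi_2,\phi_3$. The vectors $u^p_i$ with a fixed $p$ span the $p$th {\it block}. Put $\ell_p=4u^p_0$. We list the members of $\T$ in three steps, and determine at each step what they require of a common spectrum $L$.

\smallskip
{\it Step 1: labels.} For $s=1,2,3$ include the set
$$G_s=\{0,\ell_1\}+\{0,\ell_2\}+\{0,\ell_3\}+[m]h_s.$$
Include also the four sets obtained from $G_s$ by replacing $0$ with one of $2\ell_1,2\ell_2,2\ell_3,mh_s$.

Suppose that $L$ is a spectrum of these sets, translated so that $0\in L$. The function belonging to a replacement vector is orthogonal to all $e_t$ with $t\in G_s\setminus\{0\}$. It is therefore constant on $L$, and equal to 1. So on $L$ we have $m\phi_s=0$ and $4\theta^p_0=y_p/2$ with $y_p\in\{0,1\}$. The matrix $(e_t(\lambda))$, $t\in G_s$, is invertible, so distinct points have distinct labels $(y,\phi_s)$. Thus
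\begin{equation}\label{label}
\lambda\mapsto(y,\phi_s)\ \text{ is a bijection from $L$ to }\ J=\Z_2^3\times(\tfrac1m\Z/\Z)
\end{equation}
for each $s$. Under this bijection the functions $e_t$, $t\in G_s$, are the characters of $J$, and $e_{\ell_p}=\chi_p$. Conversely, any $L$ with these properties is a spectrum of the sets listed so far, whether or not it contains $0$.

\smallskip
{\it Step 2: invariance.} Let $H$ be a subgroup of $J$, and let $u\ne h_s$ be a standard basis vector. Form $G_s(u,H)$ from $G_s$ by adding $u$ to each element whose character is trivial on $H$. This set again has $8m$ points, because $u\notin G_s-G_s$.

Given \eqref{label}, $L$ is a spectrum of $G_s(u,H)$ if and only if $e_u$ is $H$-invariant in the $s$th labelling. Indeed, the unchanged characters span the orthogonal complement of the space of $H$-invariant functions. If $L$ is a spectrum, then $e_u$ is orthogonal to them and so is invariant. Conversely, multiplication by an invariant unimodular function is a unitary map of that space.

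With $s=1$, include the sets $G_1(u,H)$ for
\begin{itemize}
\item $u=u^p_i$ and $H=\{(y,0):y_p=0\}$, for all $p$ and $i$;
\item $u=g$ and $H=\{(y,0):y_4=0\}$;
\item $u=h_2,h_3$ and $H=\Z_2^3\times\{0\}$.
\end{itemize}
Call the $m$ level sets of $\phi_1$ in $L$ the sites. Each site is identified with $\Z_2^3$ by $y$. The coordinates $\phi_2,\phi_3$ are constant on each site, and by \eqref{label} each of them separates the sites. On a site $v$ we have, mod $2\pi$,
$$2\pi\theta^p_i=\mathrm{const}+\alpha^p_i(v)y_p,\qquad 2\pi\gamma=\mathrm{const}+\alpha^4(v)y_4$$
for some $\alpha^p_i(v),\alpha^4(v)\in\R/2\pi\Z$. Since $4\alpha^p_0=\pi$, there is a sign $\kappa_p(v)$ with $\kappa_p\alpha^p_0\equiv\pi/4$ mod $\pi$. Define the angles
$$\xi^p_i(v)=\kappa_p(v)\,\alpha^p_i(v)\ \text{ mod }\pi.$$

Let $\sigma_sv$ be the site on which $\phi_s$ equals $\phi_s(v)+1/2$. For each $s$, include the sets $G_s(u^1_i,H)$ in the following two cases:
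\begin{itemize}
\item $\xi_i$ is one of $\xi_0,x_s,a_s$, and $H$ is generated by $((0,0,0),\frac12)$;
\item $\xi_i$ is $b$, and $H$ is generated by $((1,0,0),\frac12)$.
\end{itemize}
In the first case $\alpha^1_i(\sigma_sv)=\alpha^1_i(v)$, and in particular $\kappa_1(\sigma_sv)=\kappa_1(v)$. In the second case $\alpha^1_i(\sigma_sv)=-\alpha^1_i(v)$. Hence the angles $\xi^1_i$ satisfy \eqref{link}.

\smallskip
{\it Step 3: rules.} Take three forms $f_p=\sum_ic^p_i\xi_i$ and $k\in\{1,2\}$. For $\eps\in E$ put
$$t_\eps=\sum_{p=1}^3\eps_p\sum_{i=0}^{11}c^p_iu^p_i+\eps_4kg+\ell(\eps),$$
where $\ell(\eps)$ is $0$, $\ell_1+\ell_3$, $\ell_2+\ell_3$ or $\ell_1+\ell_2$ according to the four columns of the table.

These eight vectors are distinct. This is clear when $\eps_4\ne\eps'_4$. Otherwise distinct $\eps,\eps'$ agree in exactly one place $p\le3$. The table shows that $\psi_{\eps\eps'}$ then involves $\chi_p$, so the $p$th block of $t_\eps-t_{\eps'}$ is $\pm\ell_p$. Put
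$$T(f_1,f_2,f_3;k)=\{t_\eps:\eps\in E\}+[m]h_1.$$

By Fourier inversion in $\phi_1$, $L$ is a spectrum of this set if and only if the eight functions $e_{t_\eps}$ are orthogonal on every site. On a site, $e_{t_\eps}$ is a unimodular constant times the function $F_\eps$ of Proposition \ref{eight}, with
$$A_p=\sum_ic^p_i\alpha^p_i\quad(p\le3),\qquad A_4=k\alpha^4.$$
So the requirement is \eqref{key} at every site. Note that $\kappa_pA_p\equiv f_p(\xi^p)$ mod $\pi$, where $\xi^p=(\xi^p_i)_i$.

Include first $T(\xi_0,\xi_0,\xi_0;1)$. For this set \eqref{key} reads
$$\tan\alpha^4=-\kappa_1\kappa_2\kappa_3.$$
Given this, for arbitrary forms, \eqref{key} is equivalent to
\begin{align*}
\rP\big(f_1(\xi^1),f_2(\xi^2),f_3(\xi^3)\big)&\qquad\text{if }k=1,\\
\rZ\big(f_1(\xi^1),f_2(\xi^2),f_3(\xi^3)\big)&\qquad\text{if }k=2,
\end{align*}
the latter because $\cos2\alpha^4=0$. Include next, for $1\le i\le11$,
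$$T(\xi_i,2\xi_0-\xi_i,\xi_0;1)\quad\text{and}\quad T(\xi_i,\xi_0,2\xi_0-\xi_i;1).$$
They require $\sin(\xi^1_i-\xi^2_i)=\sin(\xi^1_i-\xi^3_i)=0$, that is, $\xi^1=\xi^2=\xi^3$. Finally, for each given rule include $T(f_1,f_2,f_3;k)$, with $k=1$ for type $\rP$ and $k=2$ for type $\rZ$. This completes $\T$.

\smallskip
We have shown that, for any common spectrum $L$, the angles $\xi_i=\xi^1_i$ form a network that obeys the rules. The field $K(L)$ contains the numbers $\exp(2\sqrt{-1}\,\xi_j(v))$, including $\sqrt{-1}$ itself for $j=0$. Hence it contains all the finite tangents. This proves (a).

For (b), represent the angles of the given network by numbers in $(-\pi/2,\pi/2]$. For each $s$ choose a bijection $\phi_s$ from the sites to $\frac1m\Z/\Z$ with $\phi_s(\sigma_sv)=\phi_s(v)+1/2$. To each site $v$ and each $y\in\Z_2^3$ assign the point with
$$\theta^p_i=\frac{y_p\,\xi_i(v)}{2\pi},\qquad\gamma=-\frac{y_4}8,\qquad\phi_s=\phi_s(v).$$
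Make one exception: the coordinate of the first block belonging to $b$ is $(y_1-\frac12)b(v)/2\pi$. The resulting $8m$ points satisfy the conditions of Step 1. They satisfy those of Step 2 by \eqref{link}. They satisfy those of Step 3 because $\kappa_p=1$, $\alpha^4=-\pi/4$ and $\xi^p=\xi$. So they form a common spectrum.
\end{proof}

A network has only eleven variables, and all its sites obey the same rules. We show next that it can still represent a system with any number of unknowns. The sites will recognize their roles from the orders of the angles $a_s$.

An {\it angle system} is a finite list of equations in unknown angles $X_1,X_2,\dots$. Each equation has three slots, filled by unknowns that need not be distinct. It is either $\rP(X_i,X_j,X_k)$ or
$$c_0\pi/4+c_1X_i+c_2X_j+c_3X_k=0$$
with integer coefficients.

\begin{proposition}\label{graph}
From an angle system one can construct, in polynomial time, a list of rules and an even number $m$ of polynomial magnitude with these properties.
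\begin{enumerate}
\item[(a)] In any network with $m$ sites obeying the rules, some of the values $x_s(v)$ form a solution of the system.
\item[(b)] If the system is solvable, then some network with $m$ sites obeys the rules and has $b=\pm\pi/4$ at each site.
\end{enumerate}
\end{proposition}

\begin{proof}
By adding equations with all coefficients zero, we may assume that the incidence graph of unknowns and equations is connected.

We build a bipartite multigraph $\Gamma$. For each equation take a black and a white vertex. For each unknown occurring in $r$ slots, take a cycle of length $2r$ with alternating black and white vertices (a double edge if $r=1$). Allot one black and one white vertex of this cycle to each of the $r$ slots. Join them, respectively, to the white and the black vertex of the equation containing that slot. Then $\Gamma$ is connected and 3-regular, and its number $m$ of vertices is even.

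Put an angle on each edge. At a cycle vertex require the three angles to be equal. At an equation vertex require them to satisfy the equation. The assignments meeting all these requirements correspond exactly to the solutions of the system.

By K\"onig's theorem we can split the edges, in polynomial time, into three perfect matchings numbered $1,2,3$. Write $e_s(t)$ for the edge of the $s$th matching at the vertex $t$, and think of $x_s$ as the angle on it. Assign the first $3m/2$ odd primes to the edges, the prime $p_e$ to the edge $e$. Let $Q_s$ be the product of the primes of the $s$th matching. Put $b_t=\pi/4$ for black $t$ and $b_t=-\pi/4$ for white $t$.

For each vertex $t$, let $\F_t$ consist of the forms
$$b-b_t,\qquad p_{e_1(t)}a_1,\qquad p_{e_2(t)}a_2,\qquad p_{e_3(t)}a_3,$$
together with forms for the requirement at $t$. If that requirement is linear, take the one or two forms in $x_1,x_2,x_3$ whose vanishing expresses it. Otherwise it is $\rP(x_1,x_2,x_3)$, by the symmetry of $\rP$, and we take the form $z-x_3$. The rules are
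\begin{gather}
\rP(x_1,x_2,z),\qquad\rP(w_s,w_s,a_s-\pi/4),\qquad\rZ(Q_sa_s,Q_sa_s,Q_sa_s),\label{r1}\\
\rZ\Big(b+b_t,\ \frac{Q_s}{p_{e_s(t)}}\,a_s,\ f\Big),\label{r2}
\end{gather}
for all $s$, all vertices $t$ and all $f\in\F_t$. The second rule in \eqref{r1} can be solved for $w_s$ exactly when $a_s\in[\pi/4,3\pi/4]$ mod $\pi$. So \eqref{r1} forces $a_s$ to be a non-zero element of $\R/\pi\Z$ whose order divides $Q_s$.

(a) Say that a site has {\it type} $t$ if all forms in $\F_t$ vanish there. Then $b=b_t$, the angle $a_s$ has order $p_{e_s(t)}$, and $x_1,x_2,x_3$ meet the requirement at $t$. An edge and a colour determine a vertex, so a site has at most one type. By \eqref{r2}, a site has type $t$ as soon as $b\ne-b_t$ and $p_{e_s(t)}$ divides the order of $a_s$ for some $s$.

Take any site. Some $p_e$, with $e$ in the first matching, divides the order of its $a_1$. At least one endpoint $t$ of $e$ has $b\ne-b_t$, so the site has a type. Next suppose that $v$ has type $t$, and let $t'$ be the other endpoint of $e_s(t)$. By \eqref{link}, at $\sigma_sv$ the angle $a_s$ has order $p_{e_s(t')}$, and $b=b_{t'}\ne-b_{t'}$. So $\sigma_sv$ has type $t'$.

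Since $\Gamma$ is connected, all $m$ types occur. There are only $m$ sites, so each type occurs exactly once, and $\sigma_s$ is the $s$th matching. By \eqref{link}, the values $x_s(v)$ now define one angle on each edge. These angles meet all the requirements.

(b) Take the vertices as sites and the matchings as involutions. At the vertex $t$, let $x_s$ be the angle that a solution puts on $e_s(t)$. Put $b=b_t$ and $a_s=\pi(p-1)/(2p)$, where $p=p_{e_s(t)}$. This angle has order $p$ and lies in $[\pi/3,\pi/2)$, so a suitable $w_s$ exists. Put $z=x_3$ if the requirement at $t$ is $\rP$. Otherwise take any solution $z$ of $\rP(x_1,x_2,z)$; there is one, since this equation is linear and homogeneous in $\sin z$ and $\cos z$.

Then \eqref{link} and \eqref{r1} hold, and all forms in $\F_t$ vanish at $t$. Consider a rule \eqref{r2} belonging to another vertex $t'$. If $t'$ has the opposite colour, its first form vanishes at $t$. If $t'$ has the same colour, then $e_s(t')\ne e_s(t)$, and its second form vanishes at $t$.
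\end{proof}

It remains to do real arithmetic with angles.

\begin{proposition}\label{arith}
Let $V\subset[0,1]^k$ be the set of solutions in $[0,1]^k$ of a system of polynomial equations with integer coefficients. One can construct, in polynomial time, an angle system such that $(\tan X_1,\dots,\tan X_k)$ runs exactly through $V$ as $X$ runs through its solutions.
\end{proposition}

\begin{proof}
Identify an angle $X$ with $x=\tan X\in\R\cup\{\infty\}$. We introduce new unknowns freely for intermediate values. Linear equations express the constant $1$ and the maps
$$-x,\qquad\frac1x,\qquad C(x)=\frac{1+x}{1-x},\qquad D(x)=\frac{2x}{1-x^2},$$
which correspond to $-X$, $\pi/2-X$, $X+\pi/4$ and $2X$. These maps are defined on all of $\R\cup\{\infty\}$. The relation $\rP(X,Y,\pi/2-Z)$ expresses $z=xy$, provided that $\{x,y\}\ne\{0,\infty\}$. We use it only where this proviso is automatic.

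The condition $x\in[0,\infty]$ is expressed by saying that $x$ is a square. We have $C(x)\in[0,\infty]$ exactly when $x\in[-1,1]$. So the condition $x\in[0,1]$ is expressible.

For $x\in[0,1]$, impose $\rP$ on the angles whose tangents are $D(x)$, $C(x)$ and $x^2$. This fails at $x=0$ and at $x=1$. In between it says $2x^3=(1-x)^2$, that is,
$$(2x-1)(x^2+1)=0.$$
So the constant $1/2$ is expressible. Hence so are $3=C(1/2)$, $5/3=C(1/4)$ and $5/4=3\cdot\frac14\cdot\frac53$. Multiplication by a finite non-zero constant is defined everywhere, and a direct computation gives
$$1-x=-\tfrac45\,C\Big(3\,C\big(\tfrac12\,C(\tfrac53x)\big)\Big).$$
Finally, for $x,y,z\in[0,1]$, we have $x+y=z$ if and only if $x=wz$ and $y=(1-w)z$ for some $w\in[0,1]$. Thus both multiplication and addition are expressible for unknowns in $[0,1]$.

Write each given equation as an equality of two polynomials with non-negative integer coefficients. Divide it by a power of 2 exceeding the sum of all these coefficients. Build the new coefficients from $1/2$ by their binary expansions, and evaluate both sides one operation at a time. All intermediate values lie in $[0,1]$, so every step is expressible.
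\end{proof}

\section{Universality in dimension 46}

We are ready to put the pieces together.

\begin{theorem}\label{main}
Let $V$ be the set of solutions in $[0,1]^k$ of a system of polynomial equations with integer coefficients. One can construct, in polynomial time, finite sets $S_1,S_2\subset\Z^{46}$ such that the unions of unit cubes $\W_1=\W_{S_1}$ and $\W_2=\W_{S_2}$ have the following properties.
\begin{enumerate}
\item[(a)] $\W_1$ is a tile and $\W_2$ is not.
\item[(b)] Each of $\W_1,\W_2$ is spectral if and only if $V\ne\emptyset$.
\item[(c)] If $\Lambda$ is any spectrum of $\W_1$ or $\W_2$, then $V$ has a point with all coordinates in $K(\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{arith}, \ref{graph} and \ref{network}, applied in this order, produce a family $\T$ in $\Z^{40}$. If $V\ne\emptyset$, then $\T$ has a common spectrum. Conversely, any common spectrum $L$ gives a network, then a solution of the angle system, and then a point of $V$ with coordinates in $K(L)$.

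Proposition \ref{either} turns $\T$ into families $\T_1,\T_2$ in $\Z^{45}$. Proposition \ref{stack} turns these into sets $S_1,S_2\subset\Z^{46}$. Parts (b) and (c) of those two propositions give assertion (a).

If $V\ne\emptyset$, then $\T_1$ and $\T_2$ have common spectra, so $S_1$ and $S_2$ have spectra, and $\W_1$ and $\W_2$ are spectral. Now let $\Lambda$ be a spectrum of $\W_j$. From it we extract successively a spectrum of $S_j$, a common spectrum of $\T_j$ and a common spectrum $L$ of $\T$. Since $K(L)\subset K(\Lambda)$, we obtain a point of $V$ with coordinates in $K(\Lambda)$. This proves (b) and (c).
\end{proof}

The same holds in every dimension $d\ge46$, on multiplying the sets by $[0,1)^{d-46}$.

Recall that $\ER$ is the class of decision problems reducible in polynomial time to the existential theory of the reals, that is, to the solvability over $\R$ of systems of integer polynomial equations and inequalities. This class contains NP, and it is believed to be larger.

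\begin{corollary}\label{cor1}
Fix $d\ge46$. The problem of deciding, for a finite set $S\subset\Z^d$, whether $\W_S$ is spectral is $\ER$-complete. It remains $\ER$-hard when $\W_S$ is known to be a tile, and when $\W_S$ is known not to be a tile.
\end{corollary}

\begin{proof}
By Proposition \ref{extract}(a), we must decide whether $S$ has a spectrum. Take as unknowns the real and imaginary parts of the $d\cdot\#S$ unimodular numbers $e(\lambda_j)$, where $\lambda$ runs through the spectrum sought. If powers are computed by repeated squaring, orthogonality becomes a polynomial system of polynomial size. So the problem is in $\ER$.

Abrahamsen, Adamaszek and Miltzow \cite{aam} proved that it is $\ER$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all unknowns in $[1/2,2]$. Substitute $(1+3x)/2$ for each unknown $x$, clear denominators, and apply Theorem \ref{main}.
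\end{proof}

Thus, unless $\mathrm{NP}=\ER$, no criterion with short, efficiently checkable witnesses can characterize the spectral sets of the form \eqref{cubes}. The next consequence is unconditional.

\begin{corollary}\label{cor2}
For every real algebraic number $\alpha$ there is a spectral set of the form \eqref{cubes} in $\R^{46}$ such that $\alpha\in K(\Lambda)$ for every one of its spectra $\Lambda$. The set can be chosen to be a tile, or not to be a tile.
\end{corollary}

\begin{proof}
After an invertible rational affine substitution, we may assume that $\alpha$ is the only root in $[0,1]$ of an integer polynomial. Apply Theorem \ref{main} with $V=\{\alpha\}$.
\end{proof}

For example, let $\alpha$ be the real root of $x^5-x-1$. We obtain a spectral non-tile such that, for each of its spectra $\Lambda$, some number $e(\lambda_j-\lambda'_j)$ with $\lambda,\lambda'\in\Lambda$ is not expressible by radicals. In particular, no spectrum of this counterexample to Fuglede's conjecture comes from a finite group.

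We do not know the least dimension in which Corollaries \ref{cor1} and \ref{cor2} hold.

\begin{thebibliography}{99}

\bibitem{aam} M. Abrahamsen, A. Adamaszek, T. Miltzow, {\it The art gallery problem is $\exists\R$-complete}, J. ACM 69 (2022), Art. 4.

\bibitem{fmm} B. Farkas, M. Matolcsi, P. M\'ora, {\it On Fuglede's conjecture and the existence of universal spectra}, J. Fourier Anal. Appl. 12 (2006), 483--494.

\bibitem{fs} X.-Y. Fu, Z.-J. Song, {\it Rational spectra for finite Hadamard pairs and bounded spectral sets on the real line}, arXiv:2607.19858.

\bibitem{fug} B. Fuglede, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{gt} R. Greenfeld, T. Tao, {\it A counterexample to the periodic tiling conjecture}, Ann. of Math. 200 (2024), 301--363.

\bibitem{survey} M. N. Kolountzakis, {\it Orthogonal Fourier analysis on domains}, arXiv:2408.15361.

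\bibitem{hadamard} M. N. Kolountzakis, M. Matolcsi, {\it Complex Hadamard matrices and the spectral set conjecture}, Collect. Math., Vol. Extra (2006), 281--291.

\bibitem{nspec} M. N. Kolountzakis, M. Matolcsi, {\it Tiles with no spectra}, Forum Math. 18 (2006), 519--528.

\bibitem{landau} H. J. Landau, {\it Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

\bibitem{lm} N. Lev, M. Matolcsi, {\it The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. 228 (2022), 385--420.

\bibitem{mat} M. Matolcsi, {\it Fuglede's conjecture fails in dimension 4}, Proc. Amer. Math. Soc. 133 (2005), 3021--3026.

\bibitem{mnev} N. E. Mn\"ev, {\it The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

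\bibitem{tao} T. Tao, {\it Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. 11 (2004), 251--258.

\bibitem{valt} T. Valtonen, {\it Non-affine families of $8\times8$ complex Hadamard matrices}, arXiv:2505.22947.

\bibitem{will} J. Williamson, {\it Hadamard's determinant theorem and the sum of four squares}, Duke Math. J. 11 (1944), 65--81.

\bibitem{zhang} T. Zhang, {\it Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632.

\end{thebibliography}

\end{document}
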